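\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Img}{\operatorname{Im}\Psi_\iota}
\newcommand{\Th}{\Theta_\iota}
\newcommand{\Tpt}{\Theta_\iota^{p\backslash t}}
\newcommand{\Ga}{\Gamma_\iota}

\begin{document}

\title[Polyhedral realization for GKM algebras]
{Polyhedral realization of crystal bases for generalized Kac-Moody
algebras: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, Secondary 17B67}
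\keywords{crystal basis, generalized Kac-Moody algebras, polyhedral
realization}

\begin{abstract}
We show that Shin's polyhedral description of the crystal $B(\infty)$
for generalized Kac-Moody algebras is false as stated, and we give a
short proof of it under one additional hypothesis. As an application,
we show that the description holds with no positivity assumption for a
class of index sequences that contains the cyclic sequences and Shin's
sequence for the Monster Lie algebra. When there is at most one real
simple root, the additional hypothesis is also necessary.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{generalized Kac-Moody algebras} of Borcherds \cite{Bor}, of
which the Monster Lie algebra is the best known, are allowed to have
imaginary simple roots. Kang \cite{Kang} constructed their quantum
groups $U_q(\g)$, and Jeong, Kang and Kashiwara \cite{JKK} extended the
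\emph{crystal basis theory} of \cite{Kas91} to them. In particular, the
negative part $U_q^-(\g)$ has a crystal $B(\infty)$.

A suitable infinite sequence $\iota$ of indices determines an embedding
$\Psi_\iota$ of $B(\infty)$ into a crystal of integer sequences
\cite{Kas93,JKKS}, and one would like to know its image. For Kac-Moody
algebras, Nakashima and Zelevinsky \cite{NZ} described the image by
linear inequalities, under a positivity assumption (P) on $\iota$. This
is the \emph{polyhedral realization}. The main theorem of Shin
\cite[Theorem 3.1]{Shin} states that, for generalized Kac-Moody
algebras, (P) implies $\Img=\Ga$. Here $\Ga$ is defined by similar
inequalities and a further condition at each imaginary coordinate.

That statement cannot be proved at full strength, because it is false:
Example \ref{ex:counter} satisfies (P), and
$\tf_1\tf_2\vec0\notin\Ga$. The proof in \cite{Shin} uses the assertion
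that certain coefficients are always positive, and they need not be. In
this paper, we replace that assertion by a weaker hypothesis (Q) and
prove the following (Theorem \ref{thm:main}). The inclusion
$\Ga\subset\Img$ always holds. Under (P), the image satisfies all of
Shin's conditions except possibly the last clause. Under (P) and (Q),
we have $\Img=\Ga$, with $\Ga$ unchanged.

The argument of \cite{Shin} checks, case by case, that $\Ga$ is stable
under all the Kashiwara operators $\tilde e_i$ and $\tf_i$. We need
neither stability statement, and we do not use the operators
$\tilde e_i$ or their three-case tensor product rule. For one inclusion
we find a single predecessor of each nonzero element of $\Ga$. For the
other we follow a vanishing linear form backwards along a path in the
crystal. The only result we quote is the embedding theorem. The
comparisons \eqref{eq:down} and \eqref{eq:up} between a form and its
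transform come from \cite{NZ}, and from \cite{Shin} for imaginary
indices. Both papers also use the last nonzero coordinate, and
\cite{NZ} observes that one inclusion does not need (P).

As applications, we prove that (P) and (Q) both hold for every
\emph{interlaced} sequence (Theorem \ref{thm:inter}). This class
contains the sequences that \cite{Shin} uses for rank 2, rank 3 and the
Monster Lie algebra. It also contains the \emph{adapted} sequences of
Kanakubo and Nakashima \cite{KN}, who proved (P) for them in types $A$,
$B$, $C$, $D$; see \cite{Kan} for later work. Finally, if no two real
indices are adjacent and (P) holds, then (Q) is necessary (Proposition
\ref{prop:sharp}). In that case we prove Shin's formula exactly when it
is true. We do not know whether (Q) is necessary in general, and we do
not describe the image when it is larger than $\Ga$.

\section{Crystal bases for quantum generalized Kac-Moody algebras}

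\subsection{The crystal $B(\infty)$}
Let $I$ be a countable set, and let $A=(a_{ij})_{i,j\in I}$ be a
symmetrizable integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$ and
$a_{ij}\le0$ for $i\ne j$. An index $i$ is \emph{real} if $a_{ii}=2$,
and \emph{imaginary} otherwise. Distinct indices $i,j$ are
\emph{adjacent} if $a_{ij}<0$, or equivalently $a_{ji}<0$. Let
$U_q(\g)$ be the associated quantum generalized Kac-Moody algebra. The
crystal $B(\infty)$ of $U_q^-(\g)$ consists of the elements obtained
from its highest weight element $u_\infty$ by the Kashiwara operators
$\tf_i$ $(i\in I)$ \cite{JKK}.

\subsection{Embedding of crystals}
Fix a sequence $\iota=(\dots,i_2,i_1)$ in $I$ such that
\begin{equation}\label{eq:seq}
i_k\ne i_{k+1}\ \text{ for all $k$, and each $i\in I$ occurs infinitely
often.}
\end{equation}
We call $k\ge1$ a \emph{position} of index $i_k$, and apply the words
real, imaginary and adjacent to positions through their indices. Put
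$a(k,j)=a_{i_ki_j}$. Let $k^+$ and $k^-$ be the next and the previous
position of index $i_k$, with $k^-=0$ if there is no previous one.

Let $\Z_{\ge0}^\infty$ be the set of finitely supported sequences
$\vx=(\dots,x_2,x_1)$ of nonnegative integers, and let $\bv_k$ be the
$k$-th unit vector. Set
\[
\sigma_k(\vx)=
\begin{cases}
x_k+\sum_{j>k}a(k,j)x_j&\text{if $k$ is real},\\
\sum_{j>k}a(k,j)x_j&\text{if $k$ is imaginary}.
\end{cases}
\]
Define $\tf_i\vx=\vx+\bv_k$, where $k$ is the \emph{least} position of
index $i$ at which $\sigma_k(\vx)$ attains its maximum over the
positions of index $i$.

\begin{prop}[{\cite[Sections 2 and 3]{JKKS}}]
There is an injective map $\Psi_\iota\colon B(\infty)\to
\Z_{\ge0}^\infty$ that sends $u_\infty$ to $\vec0$ and commutes with
every $\tf_i$.
\end{prop}

Thus $\Img$ is the set of vectors obtained from $\vec0$ by the $\tf_i$.
If $t$ is imaginary, adding $\bv_t$ leaves $\sigma_l$ unchanged for
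$l\ge t$ and does not increase it for $l<t$. Hence, for imaginary $t$,
\begin{equation}\label{eq:repeat}
\tf_{i_t}\vy=\vy+\bv_t\quad\Longrightarrow\quad
\tf_{i_t}^{\,N}\vy=\vy+N\bv_t\ \text{ for all }N\ge0.
\end{equation}

\section{Polyhedral realizations of $B(\infty)$}

\subsection{The main theorem}
We write linear forms as $\psi=\sum_k\psi_kx_k$. Put $\beta_0=0$, and
for $k\ge1$ put
\[
\beta_k=\sigma_k-\sigma_{k^+},\qquad
\gamma_k=x_k+\sum_{k<j<k^+}a(k,j)x_j\pm x_{k^+},
\]
with the sign $+$ for real $k$ and $-$ for imaginary $k$. Then
$\beta_k=\gamma_k$ for real $k$, and
$\beta_k=\sum_{k<j\le k^+}a(k,j)x_j$ for imaginary $k$. In particular,
\begin{equation}\label{eq:sign}
\text{every $\beta_k$ has coefficient $\le0$ at every imaginary
position.}
\end{equation}
As in \cite{Shin}, define
\[
S_k\psi=
\begin{cases}
\psi-\psi_k\gamma_k&\text{if }\psi_k>0,\\
\psi-\psi_k\beta_{k^-}&\text{if }\psi_k\le0.
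\end{cases}
\]
Let $\Th$ be the smallest set of forms that contains all the $x_j$ and
is stable under all the $S_k$. Let $\Tpt\subset\Th$ be the smallest set
that contains $x_p$ and is stable under the $S_k$ with $k\ne t$.

A \emph{link} is a pair of positions $(p,t)$ such that $t$ is
imaginary, $0<t^-<p<t$ and $a(t,p)<0$. For a link $(p,t)$, we call $p$
a \emph{witness} for $t$ at $\vx$ if $x_p>0$ and, in case $p$ is real,
$\psi(\vx)>0$ for all $\psi\in\Tpt$. Let $\Ga$ be the set of
$\vx\in\Z_{\ge0}^\infty$ such that
\begin{itemize}
\item[(i)] $\psi(\vx)\ge0$ for all $\psi\in\Th$,
\item[(ii)] every imaginary $t$ with $t^-\ne0$ and $x_t>0$ has a
witness at $\vx$.
\end{itemize}
This is the set $\Ga$ of \cite[Theorem 3.1]{Shin}, where (ii) is
written in two clauses. The first is
\begin{equation}\label{eq:first}
\sum_{t^-<j<t}a(t,j)x_j<0,
\end{equation}
and the second requires a real witness when no imaginary $j$
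contributes to this sum. The two formulations agree because every term
of the sum is $\le0$.

We consider two hypotheses on $\iota$.
\begin{itemize}
\item[(P)] If $k^-=0$, then $\psi_k\ge0$ for all $\psi\in\Th$.
\item[(Q)] If $(p,t)$ is a link with $p$ real, then each $\psi\in\Tpt$
has $\psi_p>0$ or $\psi_t>0$.
\end{itemize}
The first is the positivity assumption of \cite{NZ,Shin}. The second is
a weak form of the assertion, made in \cite[Subsection 3.2]{Shin}, that
$\psi_t>0$ for all $\psi\in\Tpt$.

\begin{thm}\label{thm:main}
Let $\iota$ satisfy \eqref{eq:seq}.
\begin{itemize}
\item[(a)] We have $\Ga\subset\Img$.
\item[(b)] If {\rm(P)} holds, then every $\vx\in\Img$ satisfies
{\rm(i)}, and satisfies \eqref{eq:first} for each imaginary $t$ with
$t^-\ne0$ and $x_t>0$.
\item[(c)] If {\rm(P)} and {\rm(Q)} hold, then $\Img=\Ga$.
\end{itemize}
\end{thm}

The proof is given in Subsection \ref{sec:proof}. Hypothesis (Q) is
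vacuous if all indices are real, which gives the theorem of \cite{NZ},
and also if all indices are imaginary. The next example shows that it
cannot be dropped in general. It contradicts both Theorem 3.1 and
Corollary 3.3 of \cite{Shin}.

\begin{example}\label{ex:counter}
Let $I=\{1,2,3\}$,
\[
A=\begin{pmatrix}0&-1&0\\-1&2&-1\\0&-1&0\end{pmatrix},\qquad
\iota=(\dots,2,3,2,1,2,3,2,1).
\]
The real positions are the even ones, and
\[
\gamma_k=
\begin{cases}
x_k-x_{k+1}+x_{k+2}&\text{for even $k$},\\
x_k-x_{k+1}-x_{k+3}-x_{k+4}&\text{for odd $k$}.
\end{cases}
\]
Let $C$ be the set of forms such that $\psi_2\ge0$ and, for all odd
$k$, $\psi_k\ge0$ and $\psi_k+\psi_{k+1}\ge0$. It contains every $x_j$.
Let $\psi\in C$ with $\psi_k\ne0$. Then $S_k$ makes the coefficient at
$k$ zero and acts as follows on the others.
\begin{itemize}
\item If $k$ is odd, the coefficient at $k+1$ becomes
$\psi_k+\psi_{k+1}\ge0$, and none of the remaining ones decreases.
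\item If $k$ is even and $\psi_k>0$, the coefficient at $k+1$ rises by
$\psi_k$, and the one at $k+2$ falls by $\psi_k$.
\item If $k$ is even and $\psi_k<0$, then $k\ge4$. The coefficient at
$k-1$ becomes $\psi_{k-1}+\psi_k\ge0$, and the one at $k-2$ rises.
\end{itemize}
In each case $S_k\psi\in C$. So $\Th\subset C$, and (P) holds because
$k^-=0$ only for $k=1,2,3$.

Now $\tf_2\vec0=\bv_2$. Since $\sigma_1(\bv_2)=-1$ and
$\sigma_k(\bv_2)=0$ for $k>2$, the vector
$\vx=\tf_1\tf_2\vec0\in\Img$ equals $\bv_2+\bv_5$. The only possible
witness for $t=5$ is $p=2$. But $S_2x_2=x_3-x_4$ belongs to
$\Theta_\iota^{2\backslash5}$ and vanishes at $\vx$. Hence
$\vx\notin\Ga$.
\end{example}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of {\rm(a)}]
Let $\vec0\ne\vx\in\Ga$. Let $m$ be the last position with $x_m>0$, and
put $i=i_m$. By induction on $\sum_jx_j$, it is enough to find $k$ such
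that $\vy=\vx-\bv_k$ lies in $\Ga$ and $\tf_i\vy=\vx$. In the next two
paragraphs, $l$ runs over the positions of index $i$.

If $i$ is real, let $k$ be the largest $l$ maximizing $\sigma_l(\vx)$.
It exists because $\sigma_m(\vx)>0$ and $\sigma_l(\vx)=0$ for $l>m$.
Then $\gamma_k(\vx)\ge1$. Subtracting $\bv_k$ lowers $\sigma_l$ by $2$,
$1$ or $0$ according as $l<k$, $l=k$ or $l>k$. So $k$ is the least
maximizer for $\vy$.

If $i$ is imaginary, let $k=m$. Then $\gamma_k(\vx)=x_m\ge1$. We have
$\sigma_l(\vy)=0$ for $l\ge m$, and $\sigma_l(\vy)<0$ for $l<m$ by
\eqref{eq:first}. Again $k$ is the least maximizer for $\vy$.

It remains to see that $\vy\in\Ga$. For every form $\psi$,
\begin{equation}\label{eq:down}
\begin{aligned}
\psi(\vy)&\ge\psi(\vx)&&\text{if }\psi_k\le0,\\
\psi(\vy)&=(S_k\psi)(\vx)+\psi_k\,(\gamma_k(\vx)-1)
&&\text{if }\psi_k>0.
\end{aligned}
\end{equation}
So $\vy$ satisfies (i), and in particular $\vy\in\Z_{\ge0}^\infty$.
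Suppose that $y_t>0$ and that $p$ is a witness for $t$ at $\vx$. We
check that it is still one at $\vy$. If $p$ is imaginary, then
$p<t\le m$ gives $p\ne k$, so $y_p=x_p$. If $p$ is real, then
\eqref{eq:down} gives $\psi(\vy)>0$ for all $\psi\in\Tpt$, including
$\psi=x_p$. Indeed, either $k\ne t$ and $S_k\psi\in\Tpt$, or $k=t$ and
$\gamma_k(\vx)-1=y_t>0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
Suppose that $\tf_i\vy=\vy+\bv_k$. If $k^-\ne0$, the minimality of $k$
gives $\beta_{k^-}(\vy)\le-1$. By (P), this applies whenever some
$\psi\in\Th$ has $\psi_k<0$. Hence, for $\psi\in\Th$,
\begin{equation}\label{eq:up}
\begin{aligned}
\psi(\vy+\bv_k)&>\psi(\vy)&&\text{if }\psi_k>0,\\
\psi(\vy+\bv_k)&\ge(S_k\psi)(\vy)&&\text{if }\psi_k\le0.
\end{aligned}
\end{equation}
By induction, (i) holds on $\Img$.

Let $\vx\in\Img$. Choose a path
$\vec0=\vx^{\,0},\vx^{\,1},\dots,\vx^{\,n}=\vx$ in which each step
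$\vx^{\,l}=\vx^{\,l-1}+\bv_{k_l}$ is given by some $\tf_i$. Let $t$ be
imaginary with $t^-\ne0$ and $x_t>0$, and let $s$ be the first step
with $k_s=t$. The vector $\vx^{\,s-1}$ has $t$-th coordinate $0$, and
$\beta_{t^-}(\vx^{\,s-1})<0$. So there is a link $(p,t)$ with $p=k_r$
for some $r<s$. Then $x_p>0$, which proves (b).

For (c), we show that this $p$ is a witness for $t$ at $\vx$. We may
assume that $p$ is real. By \eqref{eq:repeat}, all the vectors
$\vx^{\,s-1}+N\bv_t$ satisfy (i), so every form in $\Th$ has
coefficient $\ge0$ at $t$. Suppose that some $\psi\in\Tpt$ vanishes at
$\vx$, and put
\[
\psi^n=\psi,\qquad \psi^{l-1}=S_{k_l}\psi^l\quad(1\le l\le n).
\]
By \eqref{eq:up}, (i) and descending induction,
\[
\psi^l(\vx^{\,l})=0\quad\text{and}\quad\psi^l_{k_l}\le0
\qquad(1\le l\le n).
\]
When $k_l=t$, we therefore have $\psi^l_t=0$ and $\psi^{l-1}=\psi^l$.
So every $\psi^l$ lies in $\Tpt$. Also, $\psi^{l-1}-\psi^l$ is a
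nonnegative multiple of some $\beta_j$, so \eqref{eq:sign} gives
$\psi^r_t\le\psi^s_t=0$. Since $\psi^r_p\le0$ as well, $\psi^r$
violates (Q).
\end{proof}

\section{Applications: interlaced sequences and the Monster Lie
algebra}

This section is not needed for Theorem \ref{thm:main}. Its purpose is
to verify the hypotheses (P) and (Q).

\subsection{Interlaced sequences}
We call $\iota$ \emph{interlaced} if there are no adjacent positions
$j,k$, at least one of them real, with $j<k<k^+<j^+$.

\begin{thm}\label{thm:inter}
Every interlaced sequence satisfies {\rm(P)} and {\rm(Q)}. Hence
$\Img=\Ga$ for such a sequence.
\end{thm}

The idea is to interpret the forms in $\Th$ through dimension vectors
of quiver representations. The relations we impose are the mesh
relations familiar from graded quiver varieties \cite{Nak}. Enlarging
or shrinking a representation at one vertex is modelled on \cite{KS},
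and the graph $G$ below is a variant of the unfolding in
\cite[Chapter 14]{Lus}.

\begin{proof}
Fix a position $p$. For a finitely supported sequence of integers
$c=(c_j)_{j\ge1}$, put $c_0=0$ and $\psi^c=x_p-\sum_jc_j\gamma_j$. Let
$d_k=c_{k^-}$ for real $k$, and $d_k=0$ for imaginary $k$. Then
\[
\psi^c_k=n_k-c_k-d_k,\quad\text{where}\quad
n_k=\delta_{kp}+(c_{k^-}-d_k)+\sum_{j:\,j<k<j^+}|a(j,k)|\,c_j.
\]

\emph{The quiver.} Let $G$ be the graph on $I\times\Z$ which has, for
each adjacent pair $\{i,j\}$ and each $e\in\Z$, one edge joining
$(i,\lfloor e/|a_{ji}|\rfloor)$ and $(j,\lfloor e/|a_{ij}|\rfloor)$.
Each vertex $(i,u)$ then has exactly $|a_{ji}|$ edges to
$\{j\}\times\Z$. The vertices of our quiver are the pairs $(k,u)$ with
$k\ge1$ and $u\in\Z$. For $j<k<j^+$, each edge of $G$ between
$(i_j,u')$ and $(i_k,u)$ gives an arrow $(j,u')\to(k,u)$. For imaginary
$k$ with $k^-\ne0$, we add an arrow $(k^-,u)\to(k,u)$.

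Attach to each vertex $w=(k,u)$ a $\Q$-vector space $M_w$ of dimension
$c_k$. Let $V_w$ be the direct sum of the $M_{w'}$ over all arrows
$w'\to w$, with an extra summand $\Q$ if $k=p$. Thus $\dim V_w=n_k$. A
\emph{representation} of dimension $c$ is a family of linear maps
$\pi_w\colon V_w\to M_w$. Their components give a map along each arrow.

Suppose that $k$ is real and $k^-\ne0$, and put $w^-=(k^-,u)$. Since
$\iota$ is interlaced, a position $j$ adjacent to $k$ satisfies
$k^-<j<k$ if and only if $j<k<j^+$. So the arrows $w^-\to w'$
correspond bijectively to the arrows $w'\to w$, and the maps along all
the arrows leaving $w^-$ assemble into a map
$\rho_w\colon M_{w^-}\to V_w$. For every other $w$, let $\rho_w$ be the
map $0\to V_w$. In all cases the source of $\rho_w$ has dimension
$d_k$.

Call a representation \emph{admissible} if every $\pi_w$ is surjective
and $\pi_w\rho_w=0$. In that case
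\begin{equation}\label{eq:ker}
\dim\ker\pi_w=\psi^c_k+d_k.
\end{equation}

\emph{Claim.} Every form obtained from $x_p$ by the $S_k$ equals
$\psi^c$, where $c$ is the dimension of an admissible representation.
If $t$ is imaginary and $S_t$ is not used, we can take $c_t=0$.

For $x_p$, take $c=0$. Suppose that $\psi=\psi^c$ has the stated form
and $\psi_k\ne0$. We modify the representation as follows, for all the
vertices $w=(k,u)$ at once.

If $\psi_k>0$, then by \eqref{eq:ker} there is a subspace $K_w$ of
dimension $d_k$ with
$\operatorname{im}\rho_w\subset K_w\subset\ker\pi_w$. Replace $M_w$ by
$V_w/K_w$ and $\pi_w$ by the projection. Compose the maps leaving $w$
with the surjection $V_w/K_w\to M_w$. This replaces $c_k$ by
$c_k+\psi_k$.

If $\psi_k<0$, then $d_k>0$ by \eqref{eq:ker}. So $k$ is real,
$k^-\ne0$ and $\beta_{k^-}=\gamma_{k^-}$. Moreover,
$\dim\ker\rho_w\ge d_k-\dim\ker\pi_w=-\psi_k$. Replace $M_{w^-}$ by its
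quotient by a subspace of $\ker\rho_w$ of dimension $-\psi_k$. The maps
leaving $w^-$ factor through this quotient, and we compose $\pi_{w^-}$
with the projection. This replaces $c_{k^-}$ by $c_{k^-}+\psi_k$.

In both cases the new $c$ gives $S_k\psi$. At each modified vertex, the
new $\pi$ is surjective and kills the image of $\rho$. The other
conditions persist, because the images of the maps leaving that vertex
and the composites of two arrows through it are unchanged. Finally,
$c_t$ changes at an imaginary $t$ only when $S_t$ is applied. This
proves the claim.

If $k^-=0$, then $d_k=0$, and \eqref{eq:ker} gives $\psi^c_k\ge0$. As
$p$ was arbitrary, (P) holds.

Now let $(p,t)$ be a link with $p$ real, and write $\psi\in\Tpt$ as
$\psi^c$ with $c_t=0$. Surjectivity and induction on $k$ give $c_k=0$
for $k<p$, so $\psi_p=1-c_p$. Since $\iota$ is interlaced, we have
$p<t<p^+$, and therefore $\psi_t=n_t\ge c_p$. Thus
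$\psi_p+\psi_t\ge1$, which proves (Q).
\end{proof}

\subsection{Cyclic sequences and the Monster Lie algebra}
For the Monster Lie algebra, $I$ consists of the real index $-1$ and,
for each $n\ge1$, finitely many imaginary indices of degree $n$. Their
number is the coefficient of $q^n$ in the modular function $j(q)-744$.
Read from the right, the sequence of \cite[Subsection 4.2]{Shin} is
$-1,L_1,-1,L_2,\dots$, where $L_n$ lists each imaginary index of degree
at most $n$ once.

\begin{cor}
We have $\Img=\Ga$ in each of the following cases.
\begin{itemize}
\item[(a)] All indices are imaginary.
\item[(b)] $I=\{1,\dots,n\}$ and $\iota=(\dots,n,\dots,1,n,\dots,1)$.
\item[(c)] $\g$ is the Monster Lie algebra and $\iota$ is the sequence
above.
\end{itemize}
\end{cor}

\begin{proof}
In (a), interlacing is a vacuous condition. In (b) and (c), no index
occurs twice between consecutive occurrences of another one. So Theorem
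\ref{thm:inter} applies.
\end{proof}

\subsection{Necessity of the hypothesis (Q)}

\begin{prop}\label{prop:sharp}
Assume {\rm(P)}, and assume that no two real indices are adjacent.
Then $\Img=\Ga$ if and only if {\rm(Q)} holds, if and only if $\iota$
is interlaced.
\end{prop}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:inter}, it is enough to show
that $\Img\ne\Ga$ when $\iota$ is not interlaced. In that case there
are adjacent indices, one real and one imaginary, with the following
property. If the subsequence of $\iota$ formed by these two indices is
cut into maximal runs of equal letters, then the $r$-th run has length
at least $2$ for some $r\ge2$. Let $q_1<q_2<\cdots$ be the positions at
which the runs begin.

For each $l$ there is a vector $\vy_l\in\Img$, supported on
$\{q_1,\dots,q_{l-1}\}$, such that
$\tf_{i_{q_l}}\vy_l=\vy_l+\bv_{q_l}$. Indeed, take $\vy_1=\vec0$ and
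$\vy_{l+1}=\vy_l+N\bv_{q_l}$, with $N=1$ for real $q_l$ and $N$ large
for imaginary $q_l$. This lies in $\Img$ by \eqref{eq:repeat}. At the
positions $k$ of the other index, $\sigma_k(\vy_{l+1})$ is negative for
$k<q_l$ and zero for $k>q_l$, as required.

Suppose that $t=q_r$ is imaginary, and let $p$ be the last position of
the preceding run. Then $p<t<t^+<p^+$, and
\[
S_{p^+}S_tS_p\,x_p=x_p-|a(p,t)|\,\gamma_t.
\]
This form is negative at $\vy_r+N\bv_t\in\Img$ for large $N$, contrary
to Theorem \ref{thm:main}(b).

Hence $p=q_r$ is real. Put $t=q_{r+1}$, so that
$q_{r-1}\le t^-<p<p^+<t$. At $\vx=\vy_r+\bv_p+\bv_t\in\Img$, the only
possible witness for $t$ is $p$. But $S_px_p\in\Tpt$ involves only the
$x_j$ with $p<j\le p^+$, so it vanishes at $\vx$. Thus $\vx\notin\Ga$.
\end{proof}

\end{document}
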